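\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage[margin=3.2cm]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{point}[definition]{}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bfseries A short construction of the diffeomorphism group\\[1mm]
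of a compact locally polyhedral manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{abstract}
\noindent
Jakob recently proved that the smooth diffeomorphisms of a compact locally polyhedral manifold, for instance a compact manifold with corners, form an $L^1$-regular Lie group. We give a short proof which never leaves the manifold. One contraction argument in a polyhedral cone provides the charts, the inversion and the evolution map.
\end{abstract}

\section{Introduction and statement of results}

The diffeomorphisms of a compact manifold without boundary form a regular Lie group, whose charts turn small vector fields into diffeomorphisms (see \cite{Milnor}). If there are corners, one must make sure that no point is moved out of the manifold in this process. Michor's treatment \cite{Michor} relies on a type of local addition which does not exist when the boundary is non-empty, as Gl\"ockner showed in \cite{G}. Lie group structures were then obtained for convex polytopes \cite{G} and for compact manifolds with boundary \cite{Grong}. Jakob \cite{Jakob} covered all compact members of the following class, which was introduced in \cite{G} and contains the manifolds with corners.

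\begin{definition}
An $n$-dimensional \emph{locally polyhedral $C^\infty$-manifold} is a Hausdorff space $M$ with a maximal atlas of smoothly compatible charts, each of which maps onto a relatively open subset of some $n$-dimensional convex polytope in $\R^n$.
\end{definition}

Let $\Diff^\infty(M)$ be the group of smooth diffeomorphisms of $M$, and let $\V^\infty_{\mathrm{str}}(M)$ be the space of smooth vector fields which are \emph{stratified}, that is, tangent to all boundary strata (see \ref{strat}). Our aim is a new proof of \cite[Theorem 1.2]{Jakob}:

\begin{theorem}[Jakob]\label{main}
For a compact locally polyhedral $C^\infty$-manifold $M$, exactly one smooth manifold structure on $\Diff^\infty(M)$ modeled on $\V^\infty_{\mathrm{str}}(M)$ obeys the following exponential law. Whenever $l\in\N_0\cup\{\infty\}$ and $L$ is a $C^l$-manifold (rough boundary allowed), the $C^l$-maps $g\colon L\to\Diff^\infty(M)$ are precisely the maps for which
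\[g^\wedge\colon L\times M\to M,\quad (p,x)\mapsto g(p)(x)\]
is $C^{l,\infty}$. With this structure, $\Diff^\infty(M)$ is a Lie group. It is $L^1$-regular as defined in \emph{\cite{G15}}, and in particular regular as defined in \emph{\cite{Milnor}}.
\end{theorem}

The proof in \cite{Jakob} embeds $M$ in a manifold $\widetilde M$ without boundary and chooses a spray on $\widetilde M$ tangent to the strata (for corners, compare \cite[3.2 and 3.7]{Michor2}). The resulting chart of $C^\infty(M,\widetilde M)$ is analyzed first for polytopes, by induction on the dimension and with the help of \cite{G}, and then for $M$ by means of cut-off functions. Regularity is deduced from a theorem of Gl\"ockner and Suri \cite{GS}, which requires Banach manifold structures on the groups $\Diff^k(M)$ for all finite $k$.

We need none of these constructions, and we do not reprove the additional results of \cite{Jakob} on $\widetilde M$ and $\Diff^k(M)$. Instead of adding a vector to a point, we subtract two points: the differences $y-x$ in charts are glued to a tangent vector $\delta(x,y)$. A chart for the group is then given by an explicit formula. From now on, $M$ is as in Theorem \ref{main}, and we abbreviate $G\coloneqq\Diff^\infty(M)$ and $\V\coloneqq\V^\infty_{\mathrm{str}}(M)$.

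\begin{proposition}\label{chart}
There are an open neighbourhood $D$ of the diagonal in $M\times M$, a smooth map $\delta\colon D\to TM$ with $\delta(x,y)\in T_xM$, a convex open $0$-neighbourhood $Q\subseteq\V$, a set $O\subseteq G$ which is open in the compact-open topology, and a map $\Psi\colon Q\to O$ with $\Psi(0)=\id_M$, such that:
\begin{itemize}
\item[(a)] For $X\in Q$, the graph of $\Psi(X)$ is $\Gamma_X\coloneqq\{(x,y)\in D\colon \delta(x,y)=X(x)\}$.
\item[(b)] $\Psi(X)(x)$ and $\Psi(X)^{-1}(x)$ are smooth functions of $(X,x)\in Q\times M$.
\item[(c)] For $f\in O$, the graph of $f$ lies in $D$, and $\Phi(f)\coloneqq\delta\circ(\id_M,f)$ belongs to $\V$.
\end{itemize}
\end{proposition}

To prove this, we solve $\delta(x,y)=X(x)$ once for $y$ and once for $x$. To prove regularity, we solve an integral equation. In a chart, all three problems have the form $y=x+u(x,y)$, where $u$ is small and tangent to the facets. The main point, Lemma~\ref{key}, is that the fixed point iteration for such an equation cannot cross the boundary.

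Several ingredients have earlier sources. For a polytope and $\delta(x,y)=y-x$, the map $\Phi$ is the chart of \cite{G}. Maps like $\delta$ are known as linearizations in the theory of pseudodifferential operators \cite{BH}. Inequality \eqref{dist} is an elementary case of Hoffman's error bound \cite{Hoffman}. The connectedness argument in Lemma \ref{facet}, the test points in Section~\ref{secchart}, and the use of the exponential law for uniqueness and composition follow \cite{G,Jakob}. Obtaining smooth flows from an equation in a Banach space of curves is the method of \cite{Robbin}. Together with subdivision of the time interval, it was used in \cite{G15} to prove $L^1$-regularity in the absence of a boundary.

\section{Preliminaries and basic facts}

\begin{point}
Differentiability is understood as in \cite{AS,GN}. Call a subset $U$ of a Hausdorff locally convex space $E$ \emph{admissible} if its interior is dense in $U$ and each of its points has a convex neighbourhood in $U$. A continuous map $f$ on $U$ is $C^k$, for $k\ge1$, if its directional derivatives exist at interior points and extend to a $C^{k-1}$-map $df$ on $U\times E$. The chain rule holds, and $f(y)-f(x)=\int_0^1df(x+s(y-x),y-x)\,ds$ whenever the segment from $x$ to $y$ lies in $U$. Manifolds \emph{with rough boundary} are those whose charts have admissible images.

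A map on a product of two admissible sets is $C^{k,l}$ if its iterated directional derivatives of order at most $k$ in the first variable and at most $l$ in the second exist in the interior and extend continuously. This property is preserved by composition with a smooth map on the left, and with the product of a $C^k$-map and a $C^l$-map on the right. The $C^{\infty,\infty}$-maps are the smooth maps (see \cite[Section 3]{AS}).
\end{point}

\begin{point}\label{exp}
We use the exponential law for vector-valued maps \cite[Theorem A]{AS}. If $U$ and $V$ are admissible, $V$ is locally compact, $F$ is a locally convex space and $k,l\in\N_0\cup\{\infty\}$, then
\[C^k(U,C^l(V,F))\to C^{k,l}(U\times V,F),\quad g\mapsto g^\wedge\]
is an isomorphism of topological vector spaces. The function spaces carry the topology of uniform convergence of all relevant derivatives on compact sets.
\end{point}

Lemmas \ref{fix} and \ref{push} below are known for open domains (see \cite{G05} and \cite[Section 2]{G15}). We include the proofs because our domains are not open.

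\begin{lemma}\label{fix}
Let $U\subseteq E$ be admissible, let $\Y$ be a convex subset of a Banach space $Z$ with non-empty interior, and let $T\colon U\times\Y\to Z$ be a $C^k$-map with $\Lip T(p,\cdot)\le\frac12$ for all $p\in U$. If $g\colon U\to\Y$ satisfies $g(p)=T(p,g(p))$ for all $p$, then $g$ is $C^k$.
\end{lemma}

\begin{proof}
We may assume $k<\infty$ and use induction. The case $k=0$ follows from
\[\|g(p_1)-g(p)\|\le2\,\|T(p_1,g(p))-T(p,g(p))\|.\]
Let $k\geq1$. For $(p,v)\in U\times E$, the map $w\mapsto dT((p,g(p)),(v,w))$ is a $\frac12$-contraction of $Z$. Let $h(p,v)$ be its fixed point. The induction hypothesis shows first that $g$ is $C^{k-1}$, and then that $h$ is $C^{k-1}$. For an interior point $p$ and small $t$, put $c_t\coloneqq(p+tv,g(p+tv))$. The $\frac12$-contractions
\[w\mapsto\int_0^1dT\big(c_0+s(c_t-c_0),(v,w)\big)\,ds\]
of $Z$ are jointly continuous in $(t,w)$. Their fixed points are $(g(p+tv)-g(p))/t$ for $t\ne0$, and $h(p,v)$ for $t=0$. By the case $k=0$, the difference quotients converge to $h(p,v)$. So $dg=h$, and $g$ is $C^k$.
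\end{proof}

\subsubsection*{$L^1$-regularity}

\begin{point}\label{reg}
We recall the setting of \cite{G15}. Let $I\coloneqq[0,1]$. For a Fr\'echet space $E$, the space $L^1(I,E)$ consists of the classes of measurable maps $\gamma$ with separable image such that $\int_Iq\circ\gamma<\infty$ for each continuous seminorm $q$. These integrals define its topology. The primitives of such maps form the space $AC(I,E)\cong E\times L^1(I,E)$. For a Fr\'echet--Lie group $H$, the curves which are of this type in charts form a Lie group $AC(I,H)$ under pointwise operations. Near its neutral element, a chart is given by $\eta\mapsto\phi\circ\eta$, where $\phi$ is a chart of $H$ around $e$.

A \emph{right evolution} of $\gamma\in L^1(I,T_eH)$ is a curve $\eta\in AC(I,H)$ with $\eta(0)=e$ and $\dot\eta(t)=\gamma(t).\eta(t)$ almost everywhere. There is at most one. The group $H$ is \emph{$L^1$-regular} if $\eta$ always exists and $\gamma\mapsto\eta\in AC(I,H)$ is smooth. In \cite{G15} this is phrased with left evolutions, which is equivalent since $t\mapsto\eta(t)^{-1}$ is the left evolution of $-\gamma$. Every $L^1$-regular group is regular \cite[Theorem A]{G15}.
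\end{point}

\begin{lemma}\label{push}
Let $E_1,E_2,F$ be Fr\'echet spaces, $V\subseteq E_1$ be convex with non-empty interior, and $b\colon V\times E_2\to F$ be smooth and linear in the second argument. Then the following map is smooth:
\[b_*\colon C(I,V)\times L^1(I,E_2)\to L^1(I,F),\quad(\zeta,\gamma)\mapsto b\circ(\zeta,\gamma).\]
\end{lemma}

\begin{proof}
Fix $(\zeta,\gamma)$ and a continuous seminorm $q$ on $F$. Since $b$ vanishes on the compact set $\zeta(I)\times\{0\}$, there is a continuous seminorm $p$ with $q(b(v,w))\le p(w)$ for all $w$ and all $v$ near $\zeta(I)$. Hence $b_*(\zeta,\gamma)\in L^1(I,F)$. If $(\zeta_m,\gamma_m)\to(\zeta,\gamma)$, then for large $m$
\[\int_Iq\big(b(\zeta_m,\gamma_m)-b(\zeta,\gamma)\big)\le\int_Ip(\gamma_m-\gamma)+\int_Iq\big(b(\zeta_m,\gamma)-b(\zeta,\gamma)\big),\]
which tends to $0$ by dominated convergence. So $b_*$ is continuous. The map $c((v,v_1),w)\coloneqq db((v,w),(v_1,0))$ satisfies the same hypotheses as $b$. At an interior point $(\zeta,\gamma)$, the difference quotient of $b_*$ in a direction $(\zeta_1,\gamma_1)$ is
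\[\int_0^1c_*\big((\zeta+st\zeta_1,\zeta_1),\gamma\big)\,ds+b_*(\zeta+t\zeta_1,\gamma_1).\]
By Fubini's theorem and the continuity of $b_*$ and $c_*$, it converges in $L^1$ to $c_*((\zeta,\zeta_1),\gamma)+b_*(\zeta,\gamma_1)$ as $t\to0$. This formula for $db_*$ shows inductively that all maps of the form $b_*$ are $C^k$ for every $k$.
\end{proof}

\subsubsection*{Cones and stratified vector fields}

\begin{point}\label{cone}
We give $\R^n$ the Euclidean norm $|\cdot|$. By a \emph{cone} we mean a set
\[P=\{x\in\R^n\colon\lambda(x)\ge0\text{ for all }\lambda\in\Lambda\}\]
with non-empty interior, where $\Lambda$ is a finite, possibly empty set of linear functionals of norm $1$. We always take $\Lambda$ minimal. Then no two of its members are proportional. Moreover, as no $\lambda\in\Lambda$ can be omitted, there are vectors $a_\lambda$ with
\[\lambda(a_\lambda)=-1\quad\text{and}\quad\mu(a_\lambda)\ge0\quad\text{for all }\mu\in\Lambda\setminus\{\lambda\}.\]
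Thus $x+\lambda(x)a_\lambda$ lies in the facet $F_\lambda\coloneqq P\cap\ker\lambda$ for each $x\in P$. For $r>0$, we put $P[r]\coloneqq\{x\in P\colon|x|\le r\}$.

Near any of its points, a polytope coincides with a translated cone. So each $z\in M$ is the centre of a \emph{cone chart}, that is, a chart onto an open subset of a cone which sends $z$ to $0$.
\end{point}

\begin{point}\label{strat}
For $x\in P$, let $E(x)\subseteq\R^n$ be the common kernel of those $\lambda\in\Lambda$ which vanish at $x$. This space consists of the velocities at $x$ of the smooth curves $]{-1},1[\,\to P$ through $x$, and is therefore respected by diffeomorphisms between open subsets of cones. Its codimension is the \emph{index} of $x$. The points of index $i$ form the stratum $\partial_iM$, whose tangent space at $x$ is $E(x)$ in a cone chart. A vector field $X$ is \emph{stratified} if it is tangent to all $\partial_iM$. In cone charts, this says that
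\begin{equation}\label{tangent}
\lambda(x)=0\quad\Longrightarrow\quad\lambda(X(x))=0\qquad(\lambda\in\Lambda),
\end{equation}
and it suffices to test each point in one chart. The space $\V$ carries the compact-open $C^\infty$-topology.
\end{point}

\begin{lemma}\label{facet}
Let $P$ and $\widetilde P$ be cones, defined by $\Lambda$ and $\widetilde\Lambda$, and let $\tau$ be a diffeomorphism from an open subset of $P$ containing $P[r]$ onto an open subset of $\widetilde P$. For each $\lambda\in\Lambda$, there is $\mu\in\widetilde\Lambda$ such that
\[\mu(\tau(x))=0\quad\text{and}\quad\tau'(x)(\ker\lambda)=\ker\mu\qquad\text{for all }x\in F_\lambda\cap P[r].\]
\end{lemma}

\begin{proof}
Let $A$ be the convex set of all points of $P[r]$ at which $\lambda$, but no other member of $\Lambda$, vanishes. It contains the small positive multiples of $x+\lambda(x)a_\lambda$ for any interior point $x$ of $P$. Joining such a point to the points of $F_\lambda\cap P[r]$, we see that $A$ is dense in the latter set.

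A point has index $1$ if and only if exactly one of the defining functionals vanishes there. So each point of the connected set $\tau(A)$ lies in exactly one of the finitely many closed sets $\ker\mu$ with $\mu\in\widetilde\Lambda$. Hence one of them contains $\tau(A)$. Then $\mu\circ\tau$ vanishes on $F_\lambda\cap P[r]$, which is a convex set with non-empty interior in $\ker\lambda$. Differentiation gives $\tau'(x)(\ker\lambda)\subseteq\ker\mu$, and both sides have dimension $n-1$.
\end{proof}

\section{The special case of a cone}\label{seccone}

Let $P$ be a cone as in \ref{cone}, and choose $\eps\in\;]0,\frac12]$ with $\eps|a_\lambda|\le\frac12$ for all $\lambda\in\Lambda$. Given $r>0$ and a non-empty compact space $S$, we put
\[K\coloneqq P[r],\qquad B\coloneqq P[r/2],\qquad Z\coloneqq C(S,\R^n),\qquad\Y\coloneqq C(S,K).\]
We use the supremum norm on $Z$ and the maximum norm on products, and we regard points of $\R^n$ as constant functions. In the applications, $S$ is a point or the interval $I$. Note that $\eps$ does not depend on $r$.

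\begin{lemma}\label{key}
Let $u\colon K\times\Y\to Z$ be a map with $\sup\|u\|\le r/2$ and $\Lip u\le\eps$ such that, for all $\lambda\in\Lambda$,
\begin{equation}\label{hyp}
\lambda(x)=0\ \text{ and }\ \lambda\circ y=0\quad\Longrightarrow\quad\lambda\circ u(x,y)=0.
\end{equation}
Then, for each $x\in B$, the equation
\[y=x+u(x,y)\]
has exactly one solution $y\in\Y$, and $0\le\lambda\circ y\le2\lambda(x)$ for all $\lambda\in\Lambda$. If $(u_p)$ is a family of such maps, with $p$ in an open subset of a locally convex space, and $u_p(x,y)$ is smooth in $(p,x,y)$, then the solution is smooth in $(p,x)$.
\end{lemma}

\begin{proof}
Let $\pi_\lambda$ be the nearest point projection onto the closed convex set $F_\lambda$. It is $1$-Lipschitz and fixes $0$, so it maps $K$ into $K$. Since $v+\lambda(v)a_\lambda\in F_\lambda$, we have
\begin{equation}\label{dist}
|v-\pi_\lambda(v)|\le|a_\lambda|\,\lambda(v)\quad\text{for all }v\in P.
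\end{equation}
Fix $x\in B$. The set
\[\Y_x\coloneqq\{y\in\Y\colon\lambda\circ y\le2\lambda(x)\text{ for all }\lambda\in\Lambda\}\]
is closed in $Z$ and contains $x$. For $y\in\Y_x$ and $\lambda\in\Lambda$, we obtain from \eqref{hyp} and \eqref{dist} that
\[\|\lambda\circ u(x,y)\|\le\|u(x,y)-u(\pi_\lambda(x),\pi_\lambda\circ y)\|\le\eps\,|a_\lambda|\cdot2\lambda(x)\le\lambda(x).\]
Hence $0\le\lambda\circ(x+u(x,y))\le2\lambda(x)$. As also $\|x+u(x,y)\|\le r$, the map $y\mapsto x+u(x,y)$ takes $\Y_x$ into itself. It is $\frac12$-Lipschitz on all of $\Y$, so it has a fixed point in $\Y_x$ and no other one in $\Y$. The last assertion follows from Lemma \ref{fix}.
\end{proof}

\section{Proof of Proposition \ref{chart}}\label{secchart}

\subsubsection*{The map $\delta$}

Cover $M$ by the domains $U_i$ of finitely many cone charts $\psi_i$, and let $(h_i)$ be a smooth partition of unity with $\supp h_i\subseteq U_i$. The pairs $(x,y)$ such that $y\in U_i$ whenever $x\in\supp h_i$ form an open neighbourhood $W$ of the diagonal. On $W$, we define the smooth map
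\[\delta(x,y)\coloneqq\sum_{i\colon x\in\supp h_i}h_i(x)\,\big(d\psi_i|_{T_xM}\big)^{-1}\big(\psi_i(y)-\psi_i(x)\big)\in T_xM.\]

Given $z\in M$, use a cone chart centred at $z$ to identify a neighbourhood of $z$ with an open subset of a cone $P$, and adopt the notation of Section \ref{seccone}. For small $r$, the set $K$ lies in this neighbourhood, and for each $i$ it is contained in $U_i$ or disjoint from $\supp h_i$. Then $K\times K\subseteq W$, and in the chart $\delta(x,y)$ is a convex combination of the vectors $\psi_i'(x)^{-1}(\psi_i(y)-\psi_i(x))$ with $K\subseteq U_i$. Writing $D_2$ for the derivative in the second variable, we get
\begin{equation}\label{diag}
\delta(x,x)=0\quad\text{and}\quad D_2\delta(x,x)=\id.
\end{equation}
Lemma \ref{facet}, applied to each of these $\psi_i$, gives
\begin{equation}\label{deltafacet}
\lambda(\delta(x,y))=0\quad\text{for all }\lambda\in\Lambda\text{ and }x,y\in K\cap F_\lambda.
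\end{equation}
By \eqref{diag}, the map $R(x,y)\coloneqq y-x-\delta(x,y)$ and its derivative vanish at $(0,0)$. After decreasing $r$, we therefore have
\begin{equation}\label{smallR}
\Lip R\le\eps/2\quad\text{and}\quad|R|\le r/4\quad\text{on }K\times K.
\end{equation}

Select finitely many of these charts, with data $\Lambda_j,\eps_j,r_j,K_j,B_j$, such that the interiors of the sets $B_j$ in $M$ cover $M$. Choose a continuous seminorm $q$ on $\V$ such that, in each of these charts,
\begin{equation}\label{smallX}
\Lip X\le q(X)\,\eps_j/2\quad\text{and}\quad|X|\le q(X)\,r_j/4\quad\text{on }K_j
\end{equation}
for all $X\in\V$. Let $D$ be the set of all $(x,y)\in M\times M$ with the following property for every $j$: if one of the points $x,y$ lies in $B_j$, then the other lies in the interior of $K_j$ in $M$. As the $B_j$ are compact and cover $M$, the set $D$ is an open neighbourhood of the diagonal, and $D\subseteq W$.

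\subsubsection*{Proof of (a) and (b)}

Let $X\in\V$ with $q(X)<1$. On $K_j\times K_j$, put $u_X(x,y)\coloneqq X(x)+R(x,y)$, computed in the $j$th chart. This is smooth in $(X,x,y)$ by \ref{exp}, and
\[\delta(x,y)=X(x)\quad\Longleftrightarrow\quad y=x+u_X(x,y)\quad\Longleftrightarrow\quad x=y-u_X(x,y).\]
By \eqref{tangent} and \eqref{deltafacet}--\eqref{smallX}, Lemma \ref{key} applies both to $u_X$ and to $(y,x)\mapsto-u_X(x,y)$, with $S$ a point. So the equation has a unique solution $y=f_j(X,x)\in K_j$ for each $x\in B_j$, and a unique solution $x=g_j(X,y)\in K_j$ for each $y\in B_j$. The maps $f_j$ and $g_j$ are smooth, and $f_j(0,x)=g_j(0,x)=x$. Since the $B_j$ are compact, there is a convex open $0$-neighbourhood $Q\subseteq\{q<1\}$ such that all pairs $(x,f_j(X,x))$ and $(g_j(X,y),y)$ with $X\in Q$ lie in $D$, and hence in $\Gamma_X$.

Conversely, let $X\in Q$ and $(x,y)\in\Gamma_X$. If $x\in B_j$, then $y\in K_j$ by the definition of $D$, whence $y=f_j(X,x)$. Likewise, $y\in B_j$ implies $x=g_j(X,y)$. Thus $\Gamma_X$ is the graph of a bijection $\Psi(X)\colon M\to M$ with
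\[\Psi(X)|_{B_j}=f_j(X,\cdot)\quad\text{and}\quad\Psi(X)^{-1}|_{B_j}=g_j(X,\cdot).\]
This proves (a) and (b). In particular, $\Psi(X)\in G$ and $\Psi(0)=\id_M$.

\subsubsection*{Proof of (c)}

For each $j$ and $\lambda\in\Lambda_j$, pick a test point $x_{j,\lambda}\in B_j$ at which $\lambda$, but no other member of $\Lambda_j$, vanishes (see the proof of Lemma \ref{facet}). Let $O$ consist of all $f\in G$ whose graph lies in $D$ and which satisfy $\mu(f(x_{j,\lambda}))>0$ for all $j$ and all $\mu\ne\lambda$ in $\Lambda_j$. This set is open in the compact-open topology and contains $\id_M$. By (b), we can shrink $Q$ so that $\Psi(Q)\subseteq O$.

Let $f\in O$ and $\lambda\in\Lambda_j$. As $f(B_j)\subseteq K_j$, we may apply Lemma \ref{facet} to $f$ in the $j$th chart. It yields $f(B_j\cap F_\lambda)\subseteq F_\mu$ for some $\mu\in\Lambda_j$, and the test point forces $\mu=\lambda$. By \eqref{deltafacet}, the vector field $\Phi(f)$ satisfies \eqref{tangent} on each $B_j$. So it is stratified.\hfill$\square$

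\section{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{secchart}. Restriction to the sets $B_j$ is a linear topological embedding
\begin{equation}\label{embed}
\V\to\prod_jC^\infty(B_j,\R^n).
\end{equation}
Its image is closed, being defined by pointwise linear conditions, namely \eqref{tangent} and compatibility on overlaps. So $\V$ is a Fr\'echet space, and the $C^l$-property of a map to $\V$ or to $C(I,\V)$ can be tested on each $B_j$ separately.

\subsubsection*{The Lie group structure}

Proposition \ref{chart} (a) and (c) show that
\[U\coloneqq\Psi(Q)=\{f\in O\colon\Phi(f)\in Q\}\]
and that $\Phi\colon U\to Q$ is inverse to $\Psi$. For $h\in G$, consider the bijection $\Phi_h\colon Uh\to Q$, $f\mapsto\Phi(f\circ h^{-1})$. For $L$ and $l$ as in the theorem, we claim:
\begin{itemize}
\item[$(*)$] \emph{If $g\colon L\to G$ is a map such that $g^\wedge$ is $C^{l,\infty}$, then $g^{-1}(Uh)$ is open in $L$, and $\Phi_h\circ g$ is $C^l$ on this set.}
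\end{itemize}
Replacing $g(p)$ by $g(p)\circ h^{-1}$, we may assume that $h=\id_M$. Since $g^\wedge$ is continuous, $g^{-1}(O)$ is open. The map $(p,x)\mapsto\delta(x,g^\wedge(p,x))$ is $C^{l,\infty}$ on each $g^{-1}(O)\times B_j$, so $\Phi\circ g\colon g^{-1}(O)\to\V$ is $C^l$ by \ref{exp}. The preimage of $Q$ under this map is $g^{-1}(U)$, which proves $(*)$.

By Proposition \ref{chart} (b), the claim applies to each of the maps $\Phi_h^{-1}\colon X\mapsto\Psi(X)\circ h$, with $l=\infty$. So all transition maps have open domains and are smooth, and the $\Phi_h$ define a topology and a smooth atlas on $G$. Again by (b), the evaluation map $\mathrm{ev}\colon G\times M\to M$ is smooth. In particular, $G$ is Hausdorff. If $g\colon L\to G$ is $C^l$, then $g^\wedge=\mathrm{ev}\circ(g\times\id_M)$ is $C^{l,\infty}$. The converse follows from $(*)$. This is the exponential law.

For any manifold structure obeying this law, $\mathrm{ev}=(\id_G)^\wedge$ is smooth. Hence the identity map between two such structures is smooth in both directions, which gives uniqueness.

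The map $(f,g,x)\mapsto\mathrm{ev}(f,\mathrm{ev}(g,x))$ is smooth, and so is
\[(X,x)\mapsto(\Psi(X)\circ h)^{-1}(x)=h^{-1}\big(\Psi(X)^{-1}(x)\big)\]
for each $h\in G$. By the exponential law, composition and inversion are smooth. Thus $G$ is a Lie group.

\subsubsection*{Evolutions of small curves}

Identify $T_{\id}G$ with $\V$ by means of $\Phi$. In this chart, the right invariant vector field determined by $Y\in\V$ is
\[b(X,Y)\coloneqq\frac{d}{ds}\Big|_{s=0}\Phi\big(\Psi(sY)\circ\Psi(X)\big).\]
Since $G$ is a Lie group, $b\colon Q\times\V\to\V$ is smooth and linear in $Y$. Differentiating $\delta(x,\Psi(sY)(x))=sY(x)$ and using \eqref{diag}, we get $\frac{d}{ds}\big|_{s=0}\Psi(sY)(x)=Y(x)$. Hence
\begin{equation}\label{b}
b(X,Y)(x)=D_2\delta(x,y)\,Y(y),\quad\text{where }y=\Psi(X)(x).
\end{equation}

Let $\Omega\coloneqq\{\gamma\in L^1(I,\V)\colon\int_Iq\circ\gamma<1\}$. For $\gamma\in\Omega$, $x\in K_j$ and $y\in C(I,K_j)$, define
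\[u_\gamma(x,y)(t)\coloneqq\int_0^t\gamma(s)(y(s))\,ds\]
in the $j$th chart. This is smooth in $(\gamma,x,y)$ as a map to $C(I,\R^n)$, by Lemma \ref{push} applied to the evaluation map $K_j\times\V\to\R^n$. By \eqref{tangent} and \eqref{smallX}, Lemma \ref{key} applies with $S=I$. So, for each $x\in B_j$, there is a unique absolutely continuous curve $y=y_j(\gamma,x)\colon I\to K_j$ with
\begin{equation}\label{ode}
y(0)=x\quad\text{and}\quad\dot y(t)=\gamma(t)(y(t))\quad\text{almost everywhere},
\end{equation}
and $y_j\colon\Omega\times B_j\to C(I,K_j)$ is smooth. As $y_j(0,x)=x$ and $B_j\times I$ is compact, we can shrink the open $0$-neighbourhood $\Omega$ so that all pairs $(x,y_j(\gamma,x)(t))$ lie in $D$. If $x\in B_j\cap B_k$, then $y_j(\gamma,x)$ consequently stays in $K_k$. It equals $y_k(\gamma,x)$, because \eqref{ode} does not depend on the chart. We may therefore define vector fields $\xi_\gamma(t)$ on $M$ by
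\[\xi_\gamma(t)(x)\coloneqq\delta\big(x,y_j(\gamma,x)(t)\big)\quad\text{for }x\in B_j.\]
They are stratified by \eqref{deltafacet}, since $\lambda(x)=0$ implies $\lambda\circ y=0$ in Lemma \ref{key}.

By \ref{exp}, the map $((\gamma,x),t)\mapsto y_j(\gamma,x)(t)$ is $C^{\infty,0}$, and hence so is $((\gamma,x),t)\mapsto\xi_\gamma(t)(x)$. Using \ref{exp} repeatedly, we see that $\xi_\gamma$ depends smoothly on $\gamma$ as an element of
\[C^\infty(B_j,C(I,\R^n))\cong C^{\infty,0}(B_j\times I,\R^n)\cong C(I,C^\infty(B_j,\R^n)).\]
By \eqref{embed}, the map $\Omega\to C(I,\V)$, $\gamma\mapsto\xi_\gamma$ is smooth. As $\xi_0=0$, we may assume that $\xi_\gamma(I)\subseteq Q$ for all $\gamma\in\Omega$. Then $\Psi(\xi_\gamma(t))(x)=y_j(\gamma,x)(t)$ for $x\in B_j$, by Proposition \ref{chart} (a). It follows that
\begin{equation}\label{int}
\xi_\gamma(t)=\int_0^tb(\xi_\gamma(s),\gamma(s))\,ds.
\end{equation}
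Indeed, the integral exists in $\V$ by Lemma \ref{push}, and both sides have the same value at each $x\in M$, by \eqref{b}, \eqref{ode} and the chain rule.

Equation \eqref{int} says that $\eta_\gamma\coloneqq\Psi\circ\xi_\gamma$ is the right evolution of $\gamma$. Moreover, $\gamma\mapsto b_*(\xi_\gamma,\gamma)\in L^1(I,\V)$ is smooth by Lemma \ref{push}, so $\gamma\mapsto\xi_\gamma$ is smooth as a map to $AC(I,\V)$. After shrinking $\Omega$ once more, the map $\Omega\to AC(I,G)$, $\gamma\mapsto\eta_\gamma$ is therefore smooth (see \ref{reg}).

\subsubsection*{Evolutions of arbitrary curves}

There is a continuous seminorm $p$ on $\V$ such that $\Omega$ contains all $\gamma$ with $\int_Ip\circ\gamma<1$. Given $\beta\in L^1(I,\V)$, choose $0=t_0<\dots<t_m=1$ such that the integral of $p\circ\beta$ over each $[t_{i-1},t_i]$ is less than $1$. The continuous linear maps $\gamma\mapsto\gamma_i\coloneqq\mathbf 1_{[t_{i-1},t_i]}\,\gamma$ then send a neighbourhood of $\beta$ into $\Omega$. For $\gamma$ in this neighbourhood, form the product
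\[\eta\coloneqq\eta_{\gamma_m}\cdots\eta_{\gamma_1}\]
in the Lie group $AC(I,G)$. It depends smoothly on $\gamma$. By \eqref{int}, the curve $\eta_{\gamma_i}$ equals $\id_M$ on $[0,t_{i-1}]$ and is constant on $[t_i,1]$. Hence $\eta(0)=\id_M$, and on $[t_{i-1},t_i]$ the curve $\eta$ is a right translate of $\eta_{\gamma_i}$. So $\eta$ is the right evolution of $\gamma$. As $\beta$ was arbitrary, $G$ is $L^1$-regular.\hfill$\square$

\end{document}
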